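\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{THMSUB}{Theorem~\ref{thm:sub}}
\newtheorem*{THMJOIN}{Theorem~\ref{thm:join}}
\newtheorem*{CORCO}{Corollary~\ref{cor:cographs}}
\newtheorem*{CLAIM}{Claim}
\theoremstyle{remark}
\newtheorem*{REM}{Remark}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\sub[2]{#1\langle #2\rangle}

\begin{document}
\title[Composing strongly even-cycle decomposable graphs]{A short proof of the composition theorems for strongly even-cycle decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a graph \emph{strongly even-cycle decomposable} if each of its subdivisions with evenly many edges is an edge-disjoint union of cycles of even length. Huynh, King, Oum and Verdian-Rizi showed that three substitution operations preserve this property, and determined which joins and which cographs have it. We give a short, self-contained proof of these results. The three operations are treated in one theorem, and the original list of base cases is replaced by two lemmas on $K_{2,n}$ with one cycle or one path added.
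\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
An \emph{even-cycle decomposition} of a graph splits its edges into cycles of even length. Background can be found in the surveys \cite{fleischner,jackson}, and a recent study of regular graphs in \cite{DM}. Following Huynh, King, Oum and Verdian-Rizi~\cite{HKOV}, we say that $G$ is \emph{strongly even-cycle decomposable} if such a decomposition exists for each subdivision of $G$ that has evenly many edges.

Our graphs are finite, loopless and have at least one vertex. They may have parallel edges unless they are called simple. \emph{Eulerian} means only that all degrees are even. A strongly even-cycle decomposable graph is Eulerian and has at most one block containing an edge. Two classical theorems give partial converses.

\begin{THM}[Seymour~\cite{seymour}]\label{thm:seymour}
If a $2$-connected Eulerian graph is planar, then it is strongly even-cycle decomposable.
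\end{THM}

\begin{THM}[Zhang~\cite{zhang}]
The same conclusion holds if planarity is weakened to the absence of a $K_5$-minor.
\end{THM}

The graph $K_5$ is a real obstruction, since its cycles of even length all have four edges and $4$ does not divide $10$. For further obstructions see \cite{DM,markstrom}, and for positive results on odd minors and on line graphs see \cite{HOV,LWCY}.

The main results of \cite{HKOV} concern substitution. Two vertices of a simple graph $G$ are \emph{twins} if every other vertex is adjacent to both or to neither. Let $S$ consist of one vertex or of two twins, and let $N$ be the set of neighbors of $S$ outside $S$. For a simple graph $H$, we form $\sub GH$ from $G-S$ and a disjoint copy of $H$ by adding all edges between $V(H)$ and $N$. A \emph{co-claw} is a triangle together with an isolated vertex.

\begin{THMSUB}
Let $G$ be simple and strongly even-cycle decomposable, and let $S$ and $N$ be as above, with $\abs N\ge2$. Let $H$ be a simple graph whose order has the parity of $\abs S$ and whose degrees all have the parity of $\abs N$. Then $\sub GH$ is strongly even-cycle decomposable, except possibly when $\abs N=2$ and $H$ is a triangle or a co-claw.
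\end{THMSUB}

As $G$ is Eulerian, the hypotheses allow exactly three situations:
\begin{enumerate}[(a)]
\item $S$ is a non-isolated vertex, and $H$ is Eulerian of odd order;
\item $S$ is a pair of non-adjacent, non-isolated twins, and $H$ is Eulerian of even order;
\item $S$ is a pair of adjacent twins of degree at least $4$, and all degrees in $H$ are odd.
\end{enumerate}
These are Theorems 5.1, 6.1 and 6.2 of \cite{HKOV}, with the same exceptions. (We use the numbering of the arXiv version.) We also prove the other two results of that paper. The \emph{join} $G_1\vee G_2$ consists of disjoint copies of $G_1$ and $G_2$ and all edges between them. A \emph{cograph} is a simple graph in which no four vertices induce a path. We write $K_5'$ for $K_5$ with one edge subdivided once.

\begin{THMJOIN}
Suppose that $G=G_1\vee G_2$ is simple and Eulerian, and that $G_1$ and $G_2$ both have order at least $2$. Then $G$ fails to be strongly even-cycle decomposable precisely when it is $K_5$ or $K_5'$.
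\end{THMJOIN}

\begin{CORCO}
Among cographs without isolated vertices, the strongly even-cycle decomposable ones are the $2$-connected Eulerian ones other than $K_5$ and $K_5'$.
\end{CORCO}

The original proof, which is the only one we know of, first establishes eighteen lemmas on complete bipartite graphs and on particular small families. It then runs three separate inductions, each with its own exceptional configurations. Two ideas remove most of this work. The first is to replace two vertices by a single new edge (Lemma~\ref{lem:insert}). The cycle through that edge lifts to a \emph{path} between the two vertices, and so no $K_5$ appears. The second is to treat $\abs N=2$ without induction, by cutting $H\vee\overline{K_2}$ into pieces that can be paired off (Lemma~\ref{lem:apex}). What remains is one short induction with no exceptional graphs.

Several devices are taken from \cite{HKOV}: the use of signed graphs, the deletion of even cycles until only odd cycles and bridges remain in $H$, the attachment of two vertices of such a cycle to $N$, the pigeonhole arguments on three vertices or three leaves, the reversal of one sign, and the exchange in Lemma~\ref{lem:exchange}. The last two sections also follow \cite{HKOV} in outline. Everything is proved here, apart from a standard fact about cographs used in Section~\ref{sec:cographs}.

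Section~\ref{sec:sign} sets up signed graphs, and Section~\ref{sec:bip} contains the lemmas on $K_{2,n}$. Section~\ref{sec:apex} deals with two dominating vertices. Substitutions, joins and cographs are then treated in Sections~\ref{sec:sub}, \ref{sec:join} and~\ref{sec:cographs}.

\section{Signed graphs}\label{sec:sign}
A \emph{signing} of a graph declares each edge to be \emph{even} or \emph{odd}. From now on a subgraph is called even or odd according to the parity of its number of odd edges. A signed graph is \emph{decomposable} if it is an edge-disjoint union of even cycles.

A subdivision of $G$ gives a signing of $G$, which records the parity of the length of each subdivided edge, and every signing arises in this way. Hence \emph{$G$ is strongly even-cycle decomposable exactly when it is decomposable under every signing that makes it even}. This property is unaffected by isolated vertices and by subdividing edges. \emph{Re-signing} at a vertex reverses the signs of all edges incident with it, and does not change the parity of any cycle.

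If a signed graph has no even cycle, then each of its blocks is a vertex, an edge or an odd cycle. Indeed, any other block contains three internally disjoint paths with the same ends, and two of them have the same parity.

A \emph{bundle} with \emph{poles} $x$ and $y$ is a union of an even number of internally disjoint $x$--$y$ paths. We use the next lemma without further mention.

\begin{LEM}
Every even bundle is decomposable.
\end{LEM}
\begin{proof}
The number of odd paths is even, and hence so is the number of even paths. Pair up paths of equal parity.
\end{proof}

\begin{LEM}\label{lem:exchange}
Let $G$ be an even signed graph that is the edge-disjoint union of two cycles $C_1$ and $C_2$. Each of the following implies that $G$ is decomposable.
\begin{enumerate}[\rm(i)]
\item There are paths $P_1\subseteq C_1$ and $P_2\subseteq C_2$ with the same ends such that $P_1\cup P_2$ is odd and all their internal vertices have degree $2$ in $G$.
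\item $C_1$ and $C_2$ have exactly two or three common vertices.
\end{enumerate}
\end{LEM}
\begin{proof}
The cycles $C_1$ and $C_2$ have the same parity. In (i), exchanging $P_1$ and $P_2$ gives two cycles of the other parity. In (ii), the common vertices cut each cycle into two or three paths. Match each path of $C_1$ to a path of $C_2$ with the same ends. Either every matched pair forms an even cycle, or (i) applies.
\end{proof}

\section{Complete bipartite graphs}\label{sec:bip}
We write $K(ab,X)$ for the complete bipartite graph with sides $\{a,b\}$ and $X$. It is a bundle when $\abs X$ is even. Given a signing, the \emph{type} of $z\in X$ is the parity, $0$ or $1$, of the path $azb$. For a path $P$, the subpath from $x$ to $y$ is denoted by $xPy$.

We first add a cycle to $K(ab,X)$; compare \cite[Lemmas 4.3 and 4.5]{HKOV}. The exception below is a subdivision of $K_5$.

\begin{LEM}\label{lem:cycle}
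Let $\abs X$ be even, and let $C$ be a cycle that avoids $a$ and $b$ and contains at least two vertices of $X$. If $C$ and $K(ab,X)$ are both odd, then their union is decomposable, unless $\abs X=4$ and $\abs{V(C)\cap X}=3$.
\end{LEM}
\begin{proof}
Let $X_i$ be the set of vertices of type $i$. Both $\abs{X_0}$ and $\abs{X_1}$ are odd. It suffices to find $Y\subseteq X$, with an odd number of vertices of each type, such that $C\cup K(ab,Y)$ is decomposable, because the remaining edges then form an even bundle.

If $C$ contains some $x\in X_0$ and some $y\in X_1$, take $Y=\{x,y\}$. Then $C\cup K(ab,Y)$ is an even bundle with poles $x$ and $y$. Otherwise, after re-signing at $b$ and at vertices of $X$ as needed, $C$ avoids $X_1$ and all edges of $K(ab,X_0)$ are even. An \emph{arc} is a subpath of $C$ between two distinct vertices of $X_0$. Complementary arcs have opposite parities, so there is an even arc.

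Suppose that an even arc $P$, with ends $x$ and $y$, misses some $z\in X_0$. Let $Q$ be the complementary arc and let $z'\in X_1$. The cycles $axPybza$ and $ayQxbz'a$ are even, so $Y=\{x,y,z,z'\}$ works.

We may now assume that every even arc contains all of $X_0$. Then $X_0\subseteq V(C)$ and $\abs{X_0}\ge3$. The vertices of $X_0$ cut $C$ into arcs, each of which misses a vertex of $X_0$ and so is odd. Two consecutive ones form an even arc with just three vertices of $X_0$. Thus $X_0=\{x_1,x_2,x_3\}$, and $C$ consists of three odd arcs $P_i$ from $x_i$ to $x_{i+1}$, with indices modulo $3$. Outside the exceptional case, $X_1$ contains three vertices $z_1,z_2,z_3$. The three cycles $ax_iP_ix_{i+1}bz_ia$ are even, so $Y=X_0\cup\{z_1,z_2,z_3\}$ works.
\end{proof}

When we add a path instead, there is no exception. The next lemma is a special case of Theorem~\ref{thm:seymour}, but a direct proof is short.

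\begin{LEM}\label{lem:path}
Let $\abs X\ge3$ be odd, and let $L$ be an $a$--$b$ path that is edge-disjoint from $K(ab,X)$. Then $K(ab,X)\cup L$ is strongly even-cycle decomposable.
\end{LEM}
\begin{proof}
Fix a signing that makes the graph even. Two vertices of the same type form an even $4$-cycle with $a$ and $b$. By deleting the edges of such cycles, we may assume that $X=\{z_1,z_2,z_3\}$. Choose the labels so that $L$, traversed from $a$, meets $X$ in $z_1,\dots,z_j$ in this order.

If $j=0$, the graph is a bundle. If $j=1$, it consists of the cycles $aLz_1bz_2a$ and $az_1Lbz_3a$, which have three common vertices, so Lemma~\ref{lem:exchange}(ii) applies. If $j\ge2$, it consists of the cycles
\[
aLz_2bz_3a\qquad\text{and}\qquad az_1bLz_2a.
\]
Let $D$ be the cycle formed by $aLz_1$ and the edge $az_1$ of $K(ab,X)$. If $D$ is odd, apply Lemma~\ref{lem:exchange}(i). If $D$ is even, delete its edges. This leaves the cycles $bz_1Lb$ and $az_2bz_3a$, which have $j$ common vertices, and Lemma~\ref{lem:exchange}(ii) applies again.
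\end{proof}

\begin{LEM}\label{lem:insert}
Let $x,y,x',y'$ be distinct vertices of a graph $G$, and let $X\subseteq V(G)\setminus\{x,y\}$ have odd size at least $3$. Suppose that the edges incident with $x$ or $y$ are those of $K(xy,X)$ and two further edges $xx'$ and $yy'$. Form $G^-$ from $G-x-y$ by adding a new edge $x'y'$. If $G^-$ is strongly even-cycle decomposable, then so is $G$.
\end{LEM}
\begin{proof}
Fix a signing that makes $G$ even, and sign the new edge so that $G^-$ is even. Decompose $G^-$ into even cycles, and delete from $G$ the edges of all those cycles that do not use the new edge. What remains is even, and consists of $K(xy,X)$ and an $x$--$y$ path. Apply Lemma~\ref{lem:path}.
\end{proof}

Note that $x'$ and $y'$ are allowed to lie in $X$.

\section{Two dominating vertices}\label{sec:apex}

\begin{LEM}\label{lem:apex}
Let $H$ be a simple Eulerian graph.
\begin{enumerate}[\rm(i)]
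\item If $H$ has even order and is not a co-claw, then $H\vee\overline{K_2}$ is strongly even-cycle decomposable.
\item If $H$ has odd order and is not a triangle, then $H\vee K_2$ is strongly even-cycle decomposable.
\end{enumerate}
\end{LEM}
\begin{proof}
Subdividing the edge of $K_2$ amounts to adding an isolated vertex to $H$, so (ii) follows from (i). To prove (i), let $a$ and $b$ be the vertices of $\overline{K_2}$, and fix a signing that makes the join even. Delete the edges of even cycles of $H$ until none is left. This cannot create a co-claw, since a simple Eulerian graph on four vertices has at most one cycle. As $H$ has no bridge, its blocks with edges are now odd cycles $D_1,\dots,D_k$.

Choose a root in each of the $c$ components of $H$, and let $r_i$ be the vertex of $D_i$ nearest to the root of its component. The sets $V(D_i)\setminus\{r_i\}$ partition the vertices that are not roots. Choose distinct $x_i,y_i\in V(D_i)\setminus\{r_i\}$ for each $i$, and let $Z$ be the set of all other vertices of $H$. Then $\abs Z$ is even, and
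\begin{equation}\label{eq:Z}
\abs Z=c+\sum_{i=1}^k\bigl(\abs{V(D_i)}-3\bigr).
\end{equation}
The join is the edge-disjoint union of the bundles
\[
B_0=K(ab,Z)\qquad\text{and}\qquad B_i=D_i\cup K(ab,\{x_i,y_i\})\quad(1\le i\le k),
\]
where $B_i$ has poles $x_i$ and $y_i$.

\begin{CLAIM}
If $i,j\ge1$ are distinct and $B_i$ and $B_j$ are odd, then $B_i\cup B_j$ is decomposable.
\end{CLAIM}
Suppose first that $D_i$ and $D_j$ are disjoint. Let $P_\ell$ and $Q_\ell$ be the two $x_\ell$--$y_\ell$ paths in $D_\ell$. Then $B_i\cup B_j$ consists of the cycles
\[
ax_iP_iy_ibx_jP_jy_ja\qquad\text{and}\qquad ay_iQ_ix_iby_jQ_jx_ja,
\]
and Lemma~\ref{lem:exchange}(i) applies to $P_i$ and $Q_i$.

Otherwise $D_i$ and $D_j$ share exactly one vertex $w$, and by symmetry we may assume that $w=r_j$ and $w\ne x_i$. Suppress the vertices of degree $2$ in $B_i\cup B_j$. Then $D_j$ becomes the triangle $wx_jy_j$, and $D_i$ becomes the triangle $wx_iy_i$ or, if $w=y_i$, a $2$-cycle. Apply Lemma~\ref{lem:insert} with $(x,y,x',y')=(x_i,x_j,y_i,y_j)$ and $X=\{a,b,w\}$. The graph $G^-$ is a bundle of four paths with poles $y_i$ and $y_j$, so the claim follows.

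\medskip
If $B_0$ is even, we can pair off the odd bundles by the claim, and we are done. If $B_0$ is odd, then an odd number of $B_1,\dots,B_k$ are odd, and it suffices to find one odd $B_i$ for which
\[
B_0\cup B_i=D_i\cup K(ab,Z\cup\{x_i,y_i\})
\]
is decomposable. By Lemma~\ref{lem:cycle}, any odd $B_i$ will do if $\abs Z\ge4$ or if $D_i$ avoids $Z$. So we may assume that $\abs Z=2$. By \eqref{eq:Z} there are two possibilities, and in each we use our freedom in choosing $Z$.

Suppose that $c=1$ and some $D_i$ has length $4$. Two vertices of $D_i$ have the same type. Make one of them the root, and let $x_i$ and $y_i$ be the other two vertices of $D_i$. Then $B_0$ is even.

Suppose that $c=2$. Then every $D_i$ is a triangle and $Z$ is the set of roots. If we can choose roots of the same type, then $B_0$ is even. Otherwise the type is constant on each component, and $B_0,\dots,B_k$ are all odd whatever choices we make. Thus $k$ is odd, and $k\ge3$ because $H$ is not a co-claw. Choose roots that are not cut vertices of $H$. Each lies on at most one cycle, so some $D_i$ avoids $Z$.
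\end{proof}

\section{Substituting a vertex or twin vertices}\label{sec:sub}
Recall that $S$ is a vertex or a pair of twins of $G$, and that $N$ is its set of neighbors outside $S$.

\begin{THM}\label{thm:sub}
Let $G$ be simple and strongly even-cycle decomposable, and let $S$ and $N$ be as above, with $\abs N\ge2$. Let $H$ be a simple graph whose order has the parity of $\abs S$ and whose degrees all have the parity of $\abs N$. Then $\sub GH$ is strongly even-cycle decomposable, except possibly when $\abs N=2$ and $H$ is a triangle or a co-claw.
\end{THM}

Throughout the proof we fix a signing that makes $\sub GH$ even.

\begin{proof}[Proof when $\abs N=2$]
Let $N=\{a,b\}$, $R=G-S$ and $W=H\cup K(ab,V(H))$. Then $\sub GH=R\cup W$, and $R$ and $W$ share only the vertices $a$ and $b$.

Suppose that $\abs S=1$. Add an edge $ab$ to $W$, signed so that the result is even. Lemma~\ref{lem:apex}(ii) shows that $W$ splits into even cycles and one $a$--$b$ path $Q$. Now $R\cup Q$ is an even subdivision of $G$, so it is decomposable.

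Suppose that $S=\{u,v\}$. Since $G$ is Eulerian, $u$ and $v$ are not adjacent. We first split $W$ into even cycles and two $a$--$b$ paths $Q_1$ and $Q_2$.
\begin{itemize}
\item If $W$ is odd, add two isolated vertices $z_0$ and $z_1$ to $H$, of types $0$ and $1$, and apply Lemma~\ref{lem:apex}(i). The paths $az_0b$ and $az_1b$ together form an odd cycle, so they lie in different cycles of the decomposition. Remove these two paths.
\item If $W$ is even, decompose it by Lemma~\ref{lem:apex}(i). If one of the cycles contains both $a$ and $b$, it provides $Q_1$ and $Q_2$. If not, take any $z\in V(H)$. Exchanging the edges $az$ and $bz$ between their two cycles turns those cycles into $a$--$b$ paths.
\end{itemize}
Now sign $G$ by keeping the signs on $R$ and giving $aub$ and $avb$ the parities of $Q_1$ and $Q_2$. Then $G$ is even, so it has a decomposition into even cycles. If $aub$ and $avb$ lie in different cycles, replace them by $Q_1$ and $Q_2$, and we are done. Otherwise $aubva$ is one of the cycles and $R$ is decomposable. In that case $W$ is even, and it is decomposable by Lemma~\ref{lem:apex}(i).
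\end{proof}

\begin{proof}[Proof when $\abs N\ge3$]
We use induction on $\abs{V(H)}+\abs{E(H)}$. If $\abs{V(H)}\le2$, then $\sub GH\cong G$, so assume that $\abs{V(H)}\ge3$. If $H$ has an even cycle, we delete its edges and apply induction. Hence we may assume that every block of $H$ is a vertex, an edge or a cycle.

\medskip\noindent\textbf{Case 1.} $\abs N$ is odd.
All degrees in $H$ are odd, so every vertex on a cycle of $H$ is a cut vertex. Thus every end-block is an edge containing a \emph{leaf}, that is, a vertex of degree $1$.

Suppose that $H$ is disconnected. Take leaves $x$ and $y$ in different components, with neighbors $x'$ and $y'$. The graph $H'=H-x-y+x'y'$ is simple and has only odd degrees. By induction $\sub G{H'}$ is strongly even-cycle decomposable, and Lemma~\ref{lem:insert} with $X=N$ finishes the proof.

Suppose that $H$ is connected. Its block tree has a node of degree at least $3$: a cycle of $H$ or, if $H$ is a tree, any vertex that is not a leaf. So $H$ has three leaves $x_1,x_2,x_3$. Let $P_{ij}$ be the $x_i$--$x_j$ path in a fixed spanning tree of $H$. Every edge lies in an even number of the three bundles $P_{ij}\cup K(x_ix_j,N)$, so one of them is even. Delete its edges, and apply induction to the graph obtained from $H$ by deleting $E(P_{ij})$, $x_i$ and $x_j$.

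\medskip\noindent\textbf{Case 2.} $\abs N$ is even, and so $\abs N\ge4$.
Now $H$ is Eulerian. If $H$ has an edge, then it has a cycle $D$ with a vertex $w$ such that all other vertices of $D$ have degree $2$ in $H$.

Suppose that $H$ has no edges or that $D$ has length at least $5$. Take three vertices of $H$, from $D-w$ in the latter case. For two of them, say $x$ and $y$, the bundle $K(xy,N)$ is even. Delete its edges, and then delete or suppress $x$ and $y$. This keeps $H$ simple, so induction applies.

Suppose that $D$ has length $3$ or $4$. Let $x$ and $y$ be the neighbors of $w$ on $D$. The edges incident with $x$ or $y$ form the bundle $B=D\cup K(xy,N)$. After subdividing the edge $xy$ if there is one, we have $B=K(xy,X)$ with $X\supseteq N\cup\{w\}$ and $\abs X=\abs N+2\ge6$. The other edges form $G'=\sub G{H-x-y}$, which is strongly even-cycle decomposable by induction. If $B$ is even, we are done. Otherwise $G'$ is odd. Choose $a\in N$, reverse the sign of $wa$, decompose $G'$, and restore the sign. This splits $G'$ into even cycles and one odd cycle $C$ through $w$ and $a$. By Lemma~\ref{lem:cycle}, $B\cup C$ is decomposable.
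\end{proof}

\begin{REM}
In the arXiv version of \cite{HKOV}, Claim~1 in the proof of Theorem~6.2 appears to overlook one configuration. When $\abs N=3$, the graph to which Lemma~4.6 of that paper is applied can be a triangle, and that lemma excludes triangles. Case~1 above never meets this configuration.
\end{REM}

\section{Joins}\label{sec:join}

\begin{THM}\label{thm:join}
Suppose that $G=G_1\vee G_2$ is simple and Eulerian, and that $G_1$ and $G_2$ both have order at least $2$. Then $G$ fails to be strongly even-cycle decomposable precisely when it is $K_5$ or $K_5'$.
\end{THM}
\begin{proof}
We have seen that $K_5$ fails, and hence so does its subdivision $K_5'$. Let $G$ be neither of these, and put $n_i=\abs{V(G_i)}$. The degrees in $G_1$ have the parity of $n_2$, and those in $G_2$ have the parity of $n_1$. In particular $n_1$ and $n_2$ are not both odd. Say $n_2$ is even, so that $G_1$ is Eulerian.

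If some $n_i$ equals $2$, then Lemma~\ref{lem:apex} applies, because its two exceptions give $K_5'$ and $K_5$. This also covers $G_1=K_3$, since then $G=K_2\vee(K_1\vee G_2)$. So assume that $n_1,n_2\ge3$ and $G_1\ne K_3$.

Suppose that $G_1$ is not a co-claw. Let $G_0$ be $G_1\vee\overline{K_2}$ if $n_1$ is even and $G_1\vee K_2$ if $n_1$ is odd. Then $G_0$ is strongly even-cycle decomposable by Lemma~\ref{lem:apex}. With $S$ the two added vertices, $G=\sub{G_0}{G_2}$ and $\abs N=n_1\ge3$, so Theorem~\ref{thm:sub} applies.

If $G_1$ is a co-claw, then $n_1$ is even and we may interchange $G_1$ and $G_2$. So it remains to treat two co-claws. Fix a signing that makes $G$ even, and let $T$ be the triangle of $G_1$. If $T$ is even, delete its edges and use the previous paragraph. If $T$ is odd, choose $x,y\in V(T)$ such that $K(xy,V(G_2))$ is even. Then $B=T\cup K(xy,V(G_2))$ is an odd bundle of six paths, and $G-x-y$ is an odd copy of $K_5'$. Split this copy into two cycles, each through all five vertices of degree $4$. One is even and the other, $C$, is odd. Since $C$ contains three vertices of $G_2$, Lemma~\ref{lem:cycle} (with $xy$ subdivided) shows that $B\cup C$ is decomposable.
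\end{proof}

\section{Cographs}\label{sec:cographs}
We use the standard fact that a connected cograph on two or more vertices is the join of two smaller cographs~\cite{CLS}.

\begin{COR}\label{cor:cographs}
Among cographs without isolated vertices, the strongly even-cycle decomposable ones are the $2$-connected Eulerian ones other than $K_5$ and $K_5'$.
\end{COR}
\begin{proof}
A union of edge-disjoint cycles is Eulerian. If a graph has two blocks containing edges, then a signing with exactly two odd edges, one in each of these blocks, is not decomposable. Together with the failure of $K_5$ and $K_5'$, this shows that the conditions are necessary.

Conversely, let $G$ satisfy them. A triangle is strongly even-cycle decomposable, so assume that $\abs{V(G)}\ge4$. Write $G=G_1\vee G_2$ with $\abs{V(G_1)}\le\abs{V(G_2)}$. If $G_1$ is a single vertex, then $G_2$ is connected, so $G_2=G_3\vee G_4$ with $\abs{V(G_4)}\ge2$, and $G=(G_1\vee G_3)\vee G_4$. In either case Theorem~\ref{thm:join} applies.
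\end{proof}

\end{document}
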